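\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\ns}{n_{\mathrm{split}}}
\newcommand{\nr}{n_{\mathrm{reg}}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Learned Kernel Tests Are Minimax Optimal\\ Against Every Class of Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimax optimality of kernel tests has been proved one class of alternatives at a time, with a kernel fixed in advance and matched to the class. In practice, the kernel or witness function is often learned on one part of the data and tested on the other, which is commonly thought to waste power. We show that this scheme is minimax optimal for \emph{every} class of alternatives on every measurable space. Any two-sample test can be converted into a split test with a learned rank-one kernel, at the cost of an absolute constant factor in sample size. As the level tends to zero, the worst-case factor is exactly $2$. Equivalently, testing at level $\alpha$ with $n$ observations is possible, up to constants, if and only if one can learn to predict the sample of origin with a square loss that beats guessing by $\log(1/\alpha)/n$. The conversion uses the given test as a black box and has polynomial overhead. The constant-factor result extends to goodness-of-fit and independence testing.
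\end{abstract}
\setlength{\parskip}{4pt}

\section{Introduction}\label{sec:intro}
Given independent samples from distributions $P$ and $Q$ on a measurable space $\X$, a two-sample test decides between $H_0:P=Q$ and $H_1:P\ne Q$. If $Q=P_0$ is a known distribution that can be sampled, the same procedure is a goodness-of-fit test. Kernel tests address both problems through the maximum mean discrepancy (MMD), $\Vert\int K(\cdot,x)\,d(P-Q)(x)\Vert_{\mathscr H}$, where $\mathscr H$ is the reproducing kernel Hilbert space of a kernel $K$ \citep{Gretton}.

The power of such a test depends on how well the kernel fits the alternative. \citet{BLY} showed that the MMD test is suboptimal under $\chi^2$ separation and repaired it by regularization. \citet{HSL} extended the repair to general spectral regularizers and made it computable from samples of $P_0$. Their alternatives are
\begin{equation}\label{eq:class}
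\PP_{\theta,\Delta}=\left\{P:\ \frac{dP}{dP_0}-1=\mathcal T^\theta v,\ \ \Vert v\Vert_{L^2(P_0)}\le M_0,\ \ \chi^2(P,P_0)\ge\Delta\right\},
\end{equation}
where $\mathcal T$ is the centered integral operator of $K$. They prove optimality in ranges of $\theta$ that depend on the eigenvalues and eigenfunctions of $\mathcal T$, and they handle the choice of kernel by aggregating over a finite family. Further classes are treated by \citet{Schrab} and \citet{HS}. Each of these results concerns a particular class and kernels chosen for it.

When no suitable kernel is known, one learns it. A classifier, a deep kernel or a witness function is fitted on one part of the data, and a test is run on the rest \citep{Friedman,LopezPaz,Liu,KublerW,KublerA}. The cost of such splitting has been discussed at least since \citet{Cox}, and methods have been designed to avoid it \citep{KublerS,Biggs}. There is a natural reason to expect a large cost. Testing is often possible with far fewer observations than estimation, so a test might detect a discrepancy long before anything can be learned about where it lies. We show that the cost is never more than a constant factor.

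Before stating our contributions, we fix the framework. It is convenient to attach a label to each observation. A pair $(P,Q)$ defines a law $\nu$ on $\Z:=\X\times\{-1,1\}$: the label $Y$ is a uniform sign, $X\sim P$ if $Y=1$, and $X\sim Q$ if $Y=-1$. The data $Z_i=(X_i,Y_i)$ are i.i.d.\ from $\nu$. A test $\phi:\Z^n\to[0,1]$ has \emph{level} $\alpha$ if $\E\phi\le\alpha$ whenever $P=Q$. For an arbitrary nonempty set $\Sc$ of pairs, the \emph{minimax sample complexity} $n^*(\Sc;\alpha,\delta)$ is the least $n$ for which some level-$\alpha$ test has power at least $1-\delta$ at every pair in $\Sc$.

A \emph{split test} first computes a function $h:\X\to\R$ from $N$ training observations. It then takes $n'$ fresh observations and rejects if
\begin{equation}\label{eq:pvalue}
\hat p:=2^{-n'}\,\#\Big\{\sigma\in\{-1,1\}^{n'}:\ \sum_{i}\sigma_ih(X_i)\ge\sum_{i}Y_ih(X_i)\Big\}\le\alpha .
\end{equation}
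This is the one-sided MMD test for the learned kernel $K(x,x')=h(x)h(x')$, calibrated by randomizing the labels. Let $\ns(\Sc;\alpha,\delta)$ be the least $N+n'$ for which some split test has power at least $1-\delta$ on $\Sc$.

Finally, let $\nr(\Sc;\alpha,\delta)$ be the least $n$ for which one can compute from $n$ observations a function $f:\X\to[-1,1]$ such that, for every pair in $\Sc$, with probability at least $1-\delta$,
\begin{equation}\label{eq:reg}
\E_\nu\big(Y-f(X)\big)^2\le1-\frac{\log(1/\alpha)}{n}.
\end{equation}
The constant predictor $0$ has loss $1$, so \eqref{eq:reg} asks for a very weak form of learning. The following example shows why $1/n$ is the relevant scale.

\begin{example}
Let $\E[Y|X]=\sum_{j\le d}a_je_j(X)$, where the $e_j$ are orthonormal for the law of $X$, and let $\Delta=\sum_ja_j^2$. Put $\hat a_j=n^{-1}\sum_iY_ie_j(X_i)$ and $f=c\sum_j\hat a_je_j$. The expected improvement in square loss is at least $2c\Delta-c^2(\Delta+d/n)$, which equals $\Delta^2/(\Delta+d/n)$ for the best $c$. This exceeds $1/n$ once $\Delta\gtrsim\sqrt d/n$, the familiar testing boundary. Accurate estimation of $(a_j)_j$ would require $\Delta\gtrsim d/n$.
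\end{example}

\subsection{Contributions}
\emph{(i)} We turn any test into a learner (Theorem~\ref{thm:learner}). The learner depends only on the test, and it succeeds at every individual pair at which the test is powerful. It can be implemented with polynomially many calls to the test (Theorem~\ref{thm:computation}).\vspace{1.5mm}\\
\emph{(ii)} For every $\X$, every $\Sc$ and all $\alpha\le\delta\le1/8$, we show that
$$n^*\asymp\ns\asymp\nr$$
with absolute constants (Theorem~\ref{thm:equiv}). No smoothness, convexity or boundedness of likelihood ratios is assumed.\vspace{1.5mm}\\
\emph{(iii)} We determine the worst-case price of splitting. As $\alpha\to0$, a split test matches any test with $2+o(1)$ times as many observations, and the factor $2$ cannot be reduced (Theorem~\ref{thm:two}). It cannot be reduced even by betting tests that retrain after every observation.\vspace{1.5mm}\\
\emph{(iv)} We extend the constant-factor result to goodness-of-fit and independence testing (Theorem~\ref{thm:gof}). In particular, a learned kernel test attains the minimax separation over \eqref{eq:class}, up to a constant factor in sample size, for every $K$, $P_0$ and $\theta>0$ (Corollary~\ref{cor:gof}).

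\subsection{Comparison to earlier work}
\emph{(i)} \textbf{Optimality of split tests}: \citet{KRSW} proved that the accuracy of a linear classifier gives a rate-optimal test for Gaussian mean shifts. \citet{SKR} proved that a split MMD statistic is rate optimal for Sobolev alternatives. The closest work is \citet{GHP}, who showed that classifier tests are optimal or nearly optimal, including their dependence on the error probability, for discrete distributions, smooth densities and Gaussian sequences. These proofs analyze an explicit learner and compare the outcome with a known minimax rate. Our results hold for all classes, including those whose minimax rate is unknown. We use real-valued witnesses, which is necessary at this level of generality (Remark~\ref{rem:limits}). Training the witness by square loss was proposed by \citet{KublerA}.\vspace{1mm}\\
\emph{(ii)} \textbf{Hybrid arguments}: The argument of \citet{Yao} turns an $n$-sample distinguisher into a predictor with advantage of order $1/n$. It underlies the reductions from refutation to learning of \citet{Vadhan} and \citet{KL}. Confirming such an advantage by classification accuracy takes order $n^2$ fresh observations, whereas our predictor is confirmed with $O(n)$. \citet{MPV} obtain a Hellinger-type characterization of efficient distinguishability for a fixed pair. Their circuits are built for that pair, so no training sample is counted. For a simple null and a prior on the alternatives, the chain rule for relative entropy is a standard way to obtain a good predictor on average. Here the null distribution is unknown, and the guarantee must hold pair by pair with high probability.\vspace{1mm}\\
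\emph{(iii)} \textbf{Borrowed tools}: The Doob martingale of a test is used by \citet{KvM} to obtain anytime-valid tests. Betting on predicted labels appears in \citet{PR}, and averaging over orders is the device of \citet{Shapley}. We pass from a leave-one-out bound to a high-probability bound by the reverse and forward martingale argument of \citet{ACSZ}, followed by online-to-batch averaging \citep{CCG}. Our lower bound uses the secret sharing scheme of \citet{Shamir}.

\section{Definitions \& Notation}
We write $[t]=\{1,\dots,t\}$. For $z=(z_1,\dots,z_t)$, $z_{-i}$ denotes $z$ with its $i$th entry removed. Tests and learners are measurable and may be randomized. For the law $\nu$ of a pair $(P,Q)$, $\nu_0$ denotes the law with the same $X$-marginal and an independent uniform label. Thus $\nu_0$ is the law of the null pair $(\frac{P+Q}2,\frac{P+Q}2)$, and $d\nu/d\nu_0\le2$. In expressions such as $\E_\nu[Yf(X)]$, the expectation is over a fresh observation, with $f$ held fixed. The letter $C$ denotes an absolute constant, and $a\asymp b$ means $a/C\le b\le Ca$.

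The labelled design and the design with two samples of equal fixed size simulate each other. By Hoeffding's inequality, the cost is $O(\sqrt{n\log(1/\epsilon)}+\log(1/\epsilon))$ extra observations and a loss of $\epsilon$ in power. The level is unaffected if one accepts whenever the simulation runs out of data.

\section{From a test to a predictor}\label{sec:learner}
Let $\phi$ be a test on $n$ observations, and fix $\alpha>0$. The idea is to predict a label by the effect that it would have on the test.

For $t\ge n$ and $z\in\Z^t$, let $\phi_t(z)$ be the average of $\phi(z_{i_1},\dots,z_{i_n})$ over all ordered $n$-tuples of distinct indices in $[t]$. For $I\subset[t]$, define
$$\psi_t^I(z):=\alpha+\E\big[\phi_t\big((x_1,\tilde y_1),\dots,(x_t,\tilde y_t)\big)\big],$$
where $\tilde y_j=y_j$ for $j\in I$ and the other $\tilde y_j$ are independent uniform signs. For $i\notin I$, let $\psi^+$ and $\psi^-$ be the values of $\psi_t^{I\cup\{i\}}$ when $y_i$ is set to $1$ and $-1$, and put
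\begin{equation}\label{eq:bet}
b_{i,I}:=\frac{\psi^+-\psi^-}{\psi^++\psi^-}\in(-1,1),\qquad\text{so that}\qquad\frac{\psi_t^{I\cup\{i\}}}{\psi_t^I}=1+y_ib_{i,I}.
\end{equation}
Note that $b_{i,I}$ does not depend on $y_i$. Let $I_\pi(i)$ be the set of indices that precede $i$ in a uniformly random ordering $\pi$ of $[t]$, and define
$$A_t(x_i;z_{-i}):=\E_\pi\,b_{i,I_\pi(i)}.$$
Since $\phi_t$ is symmetric, this defines the same function $A_t$ for every $i$, and $A_t$ is symmetric in the entries of $z_{-i}$. Given $\eta\in(0,\frac12]$, $m\ge1$ and $N=n+m$, the learner returns
\begin{equation}\label{eq:f}
\hat f(x):=\frac{1-\eta}{m}\sum_{t=n+1}^{N}A_t(x;Z_1,\dots,Z_{t-1}).
\end{equation}

\begin{thm}[Gain of the learner]\label{thm:learner}
Let $\eta,\epsilon\in(0,\frac12]$, $0<\alpha\le\epsilon^2/2$ and $\delta\le\frac12$. Define $c_\eta:=96\eta^{-3}$ and
\begin{equation}\label{eq:g}
g:=\frac{1-\eta}{N}\log\frac{\epsilon^2}{2\alpha}-\frac{2c_\eta}{m}\log\frac1\epsilon .
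\end{equation}
For every pair $(P,Q)$ with $\E_{\nu_0^n}\phi\le\alpha$ and $\E_{\nu^n}\phi\ge1-\delta$, with probability at least $1-\delta-4\epsilon$,
\begin{equation}\label{eq:gain}
\E_\nu\Big[\log\big(1+Y\hat f(X)\big)-\frac\eta{24}\hat f(X)^2\Big]\ge g .
\end{equation}
\end{thm}

\begin{rem}
(i) For small $\alpha$, one can take $m$ much smaller than $n$ and still have $g\approx\log(1/\alpha)/n$. The predictor therefore extracts almost as much evidence per fresh observation as the test did. The quadratic term in \eqref{eq:gain} is a reserve that controls fluctuations at the testing stage.\vspace{1mm}\\
(ii) The learner does not depend on $(P,Q)$ or on a class of alternatives. Any adaptivity of $\phi$, for example to $\theta$ in \eqref{eq:class}, is inherited.\vspace{1mm}\\
(iii) The level of $\phi$ is used only at $\nu_0$. Our upper bounds thus remain valid if the competing test needs to hold its level only at the midpoints of the pairs in $\Sc$.
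\end{rem}

The averages in \eqref{eq:f} have exponentially many terms, but they can be sampled.

\begin{thm}[Computation]\label{thm:computation}
In the setting of Theorem~\ref{thm:learner}, let $M=\lceil(4N/(\eta\alpha\epsilon))^2\rceil$. There is a randomized learner whose output $\tilde f:\X\to[-(1-\eta),1-\eta]$ can be evaluated at any point with $2M^2$ calls to $\phi$. With probability at least $1-\delta-5\epsilon$, it satisfies \eqref{eq:gain} with $g$ replaced by $g-1/N$.
\end{thm}

\section{Learned kernel test}\label{sec:test}
We now use $h=\operatorname{artanh}\hat f$ as the witness in \eqref{eq:pvalue}.

\begin{thm}[Critical region and power]\label{thm:power}
Let $\alpha_0\in(0,1)$. For any learner, the split test that rejects when $\hat p\le\alpha_0$ has level $\alpha_0$, even conditionally on the training sample. In the setting of Theorem~\ref{thm:learner}, the choice $h=\operatorname{artanh}\hat f$ gives power at least $1-\delta-5\epsilon$, provided that
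\begin{equation}\label{eq:cond}
n'g\ge\log(1/\alpha_0)+c_\eta\log(1/\epsilon).
\end{equation}
\end{thm}

The proof shows that it suffices to reject when $\prod_i(1+Y_i\hat f(X_i))\ge1/\alpha_0$, so no resampling is required. Together with Theorem~\ref{thm:computation}, this gives a polynomial-time split test from any polynomial-time test, for fixed error probabilities.

\subsection{Optimality for every class}
\begin{thm}[Sample complexity]\label{thm:equiv}
For every measurable space $\X$, every set $\Sc$ of pairs and all $0<\alpha\le\delta\le\frac18$,
$$n^*(\Sc;\alpha,\delta)\asymp\ns(\Sc;\alpha,\delta)\asymp\nr(\Sc;\alpha,\delta),$$
where the constants are absolute.
\end{thm}

\begin{rem}\label{rem:limits}
(i) Witnesses with values in $\{-1,1\}$, that is, tests of classification accuracy, do not suffice. Let $P=(1-q)\delta_a+q\delta_b$ and $Q=(1-q)\delta_a+q\delta_c$ for distinct points $a,b,c$. For fixed errors, $O(1/q)$ observations suffice. However, $Yh(X)$ is then a sign with mean at most $q$, so an accuracy test needs order $1/q^2$ observations.\vspace{1mm}\\
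(ii) Some relation between $\alpha$ and $\delta$ is needed. Let $X=(j,\sigma)$ be uniform on $\{1,2\}\times\{-1,1\}$ and $Y=\sigma s_j$, with $s\in\{-1,1\}^2$ unknown. Rejecting when the labels fit some $s$ has power one and level at most $2^{2-n}$. On the other hand, with probability $2^{-N-n'}$ the training sample contains only $j=1$ and the fresh sample only $j=2$. A split test then fails with probability at least $\frac12$ for a random $s$. Hence $\ns\ge\log_2(1/\delta)-1$, while $n^*$ stays bounded as $\delta\to0$.
\end{rem}

\subsection{The exact price of splitting}
We have not optimized the constants in Theorem~\ref{thm:equiv}. At small levels the best constant can be found.

\begin{thm}[Sharp constant]\label{thm:two}
Fix $0<\delta<\delta'<\frac12$. Then
$$\lim_{\alpha\to0}\ \sup_{\X,\,\Sc}\ \frac{\ns(\Sc;\alpha,\delta')}{n^*(\Sc;\alpha,\delta)}=2,$$
where the supremum is over all spaces and all classes with $n^*<\infty$. For the lower bound, let $\alpha\le\frac14$ and $d=\lceil\log_2(1/\alpha)\rceil$. There is a finite class $\Sc$ on a finite space with
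$$n^*(\Sc;\alpha,\delta)\le d+1\qquad\text{and}\qquad\ns(\Sc;\alpha,\delta')\ge2d-1 .$$
\end{thm}

\begin{rem}\label{rem:betting}
Consider a betting test that rejects when $\prod_{j\le k}(1+Y_jf_j(X_j))$ reaches $1/\alpha$, where $f_j:\X\to[-1,1]$ is computed from the first $j-1$ observations. On the same class, every such test needs at least $2d-2$ observations to have power $\frac12$. Continual retraining therefore does not remove the factor $2$.
\end{rem}

\subsection{Goodness-of-fit and independence}
A goodness-of-fit test sees only the sample from $P$ and is calibrated only at $P_0$, so it is not a two-sample test. The next result shows that it can be converted as well.

\begin{thm}[One-sample tests]\label{thm:gof}
Let $0<\delta\le\frac18$. Suppose that $\varphi:\X^n\to[0,1]$ satisfies $\E_{P^n}\varphi\ge1-\delta$ and $\E_{Q^n}\varphi\le\delta$ for all $(P,Q)\in\Sc$. Then
$$\ns(\Sc;\delta,\delta)\le C\big(n+\log(1/\delta)\big).$$
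\end{thm}

Applying this to $\Sc=\{(P,P_0):P\in\PP\}$ gives the following.

\begin{cor}[Separation boundary]\label{cor:gof}
Let $P_0$ be any distribution and $(\PP_\Delta)_{\Delta>0}$ any family of classes of alternatives, such as \eqref{eq:class}. Let $\delta\le\frac18$ and $n\ge\log(1/\delta)$. If some goodness-of-fit test on $n$ observations has both error probabilities at most $\delta$ over $\PP_\Delta$, then so does a split test that uses at most $Cn$ observations from each of $P$ and $P_0$.
\end{cor}

For independence testing, take the pairs $(P_{UV},P_U\otimes P_V)$. Two observations from $P_{UV}$ yield one from $P_U\otimes P_V$, and the two laws coincide under the null. Theorem~\ref{thm:gof} then shows that split tests are optimal, up to the same constant factor and additive term, against every class of dependent alternatives.

\section{Discussion}
Whenever two distributions can be told apart from samples, a function that witnesses their difference can be learned from samples of the same order of size. Learning a kernel and then testing is thus a minimax optimal strategy for every class of alternatives, and at small levels its worst-case price is a doubling of the sample.

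Our learner is built from a test. The results therefore do not compute minimax rates, and they do not say that a given training algorithm finds a good witness. They reduce both questions to the regression guarantee \eqref{eq:reg}. We leave open (i) the best constant at a fixed level such as $\alpha=0.05$, (ii) whether learned kernels of higher rank can beat the factor $2$, and (iii) which other composite null hypotheses admit a result like Theorem~\ref{thm:equiv}.

\section{Proofs}
For $|u|\le1-\eta$ and $j\in\{0,1,2,3\}$, we write
$$G_j(u):=\log(1+u)-\frac{j\eta}{24}u^2 .$$
These functions are concave, and the left side of \eqref{eq:gain} is $\E_\nu G_1(Y\hat f(X))$.

\subsection{Proof of Theorem \ref{thm:learner}}
Let $\G_t$ be the $\sigma$-field generated by the symmetric functions of $(Z_1,\dots,Z_t)$ together with $Z_{t+1},\dots,Z_N$. It decreases as $t$ increases. Let $\mathcal F_t=\sigma(Z_1,\dots,Z_t)$. For $n<t\le N$, put
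$$f_t:=(1-\eta)A_t(\,\cdot\,;Z_1,\dots,Z_{t-1}),\qquad U_t:=Y_tf_t(X_t).$$
Then $U_t$ is $\mathcal F_t$-measurable. By the symmetry of $A_t$, it is also $\G_{t-1}$-measurable.\vspace{1.5mm}\\
\underline{\emph{Step 1: a deterministic leave-one-out bound.}} For every ordering $\pi$, the ratios in \eqref{eq:bet} telescope:
$$\sum_{i=1}^t\log\big(1+y_ib_{i,I_\pi(i)}\big)=\log\frac{\psi_t^{[t]}(z)}{\psi_t^{\emptyset}(z)}.$$
Averaging over $\pi$ and using the concavity of the logarithm, we get, for every $z\in\Z^t$,
\begin{equation}\label{eq:loo}
\sum_{i=1}^t\log\big(1+y_iA_t(x_i;z_{-i})\big)\ge\log\frac{\psi_t^{[t]}(z)}{\psi_t^{\emptyset}(z)}.
\end{equation}
\underline{\emph{Step 2: the right side of \eqref{eq:loo} is large for all $t$.}} Let $a(x_1,\dots,x_n)$ be the average of $\phi$ over all $2^n$ label vectors. Since $\nu$ and $\nu_0$ have the same $X$-marginal, $\E\,a(X_1,\dots,X_n)=\E_{\nu_0^n}\phi\le\alpha$. Evaluated at the data,
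$$\psi_t^{[t]}-\alpha=\E[\phi(Z_1,\dots,Z_n)\mid\G_t],\qquad\psi_t^{\emptyset}-\alpha=\E[a(X_1,\dots,X_n)\mid\G_t].$$
Both are reverse martingales in $t$ with values in $[0,1]$. Apply Doob's maximal inequality to one minus the first and to the second. This gives
$$\Pb\Big\{\min_t\,(\psi_t^{[t]}-\alpha)<\epsilon\Big\}\le\frac{\delta}{1-\epsilon}\le\delta+\epsilon,\qquad\Pb\Big\{\max_t\,(\psi_t^\emptyset-\alpha)>\frac\alpha\epsilon\Big\}\le\epsilon .$$
Hence, with probability at least $1-\delta-2\epsilon$, we have $\psi_t^{[t]}/\psi_t^\emptyset\ge\epsilon^2/(2\alpha)\ge1$ for all $n<t\le N$.

By exchangeability, $\E[G_3(U_t)\mid\G_t]$ is the average over $i\in[t]$ of $G_3\big((1-\eta)Y_iA_t(X_i;Z_{-i})\big)$, where $Z=(Z_1,\dots,Z_t)$. On the above event, Lemma~\ref{lem:G}\emph{(i)} and \eqref{eq:loo} yield
\begin{equation}\label{eq:step2}
\E[G_3(U_t)\mid\G_t]\ge\frac{1-\eta}{N}\log\frac{\epsilon^2}{2\alpha},\qquad n<t\le N.
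\end{equation}
\underline{\emph{Step 3: reverse martingale.}} By Lemma~\ref{lem:G}\emph{(ii)}, the variable
$$\exp\big\{\big(\E[G_3(U_t)\mid\G_t]-G_2(U_t)\big)/c_\eta\big\}$$
has conditional mean at most one given $\G_t$. It is also $\G_{t-1}$-measurable. Conditioning successively on $\G_{n+1},\dots,\G_N$ shows that the product of these variables has mean at most one. By Markov's inequality, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:step3}
\sum_{t=n+1}^NG_2(U_t)\ge\sum_{t=n+1}^N\E[G_3(U_t)\mid\G_t]-c_\eta\log\frac1\epsilon .
\end{equation}
\underline{\emph{Step 4: forward martingale.}} We have $\E[G_1(U_t)\mid\mathcal F_{t-1}]=\E_\nu G_1(Yf_t(X))$. By the second inequality of Lemma~\ref{lem:G}\emph{(ii)}, the variable $\exp\{(G_2(U_t)-\E_\nu G_1(Yf_t(X)))/c_\eta\}$ has conditional mean at most one given $\mathcal F_{t-1}$. So, with probability at least $1-\epsilon$,
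\begin{equation}\label{eq:step4}
\sum_{t=n+1}^N\E_\nu G_1(Yf_t(X))\ge\sum_{t=n+1}^NG_2(U_t)-c_\eta\log\frac1\epsilon .
\end{equation}
Finally, $\hat f$ is the average of the $f_t$ and $G_1$ is concave. Thus $\E_\nu G_1(Y\hat f(X))$ is at least $1/m$ times the left side of \eqref{eq:step4}. Combining \eqref{eq:step2}--\eqref{eq:step4} proves \eqref{eq:gain} with probability at least $1-\delta-4\epsilon$.

\subsection{Proof of Theorem \ref{thm:computation}}
The value $\hat f(x)/(1-\eta)$ is the mean of $b_{t,I}$ over a random pair $(t,I)$, with $x$ placed in position $t$. Each of $\psi^\pm-\alpha$ in \eqref{eq:bet} is the mean of $\phi$ over a random tuple and random labels. Draw $M$ pairs $(t,I)$. For each pair, estimate $\psi^+$ and $\psi^-$ from $M$ calls each, and average the resulting $M$ ratios. Multiply by $1-\eta$ to obtain $\tilde f(x)$. All random choices are drawn once and reused for every $x$.

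The estimates of $\psi^\pm$ are at least $\alpha$ and have mean absolute error at most $1/(2\sqrt M)$. On $[\alpha,\infty)^2$, the partial derivatives of $(v-w)/(v+w)$ are bounded by $1/\alpha$. Hence, for every $x$,
$$\E|\tilde f(x)-\hat f(x)|\le\frac1{\sqrt M}+\frac1{\alpha\sqrt M}\le\frac2{\alpha\sqrt M}.$$
The function $G_1$ is $(2/\eta)$-Lipschitz. So the left side of \eqref{eq:gain} changes in mean absolute value by at most $4/(\eta\alpha\sqrt M)\le\epsilon/N$. Markov's inequality completes the proof.

\subsection{Proof of Theorem \ref{thm:power}}
If $P=Q$, the fresh labels are independent uniform signs given the training sample and the fresh $X_i$. Thus $\hat p$ is a valid $p$-value.

Let $h=\operatorname{artanh}\hat f$. Then
$$\prod_i\big(1+\sigma_i\hat f(X_i)\big)=\exp\Big(\sum_i\sigma_ih(X_i)\Big)\prod_i\sqrt{1-\hat f(X_i)^2}.$$
This is an increasing function of $\sum_i\sigma_ih(X_i)$, and its mean over $\sigma$ is one. By Markov's inequality, $\hat p\le\exp\{-\sum_iG_0(Y_i\hat f(X_i))\}$.

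Condition on a training sample for which \eqref{eq:gain} holds. By Lemma~\ref{lem:G}\emph{(ii)} and Markov's inequality,
$$\sum_iG_0(Y_i\hat f(X_i))\ge n'g-c_\eta\log(1/\epsilon)$$
with probability at least $1-\epsilon$. Under \eqref{eq:cond}, this gives $\hat p\le\alpha_0$.

\subsection{Proof of Theorem \ref{thm:equiv}}
Write $L=\log(1/\alpha)$. Every split test is a test, so $n^*\le\ns$.\vspace{1.5mm}\\
\underline{\emph{$\ns\le Cn^*$ and $\nr\le Cn^*$.}} Let $n=n^*$, and let $J$ be a large odd absolute constant. By Lemma~\ref{lem:majority}, there is a test on $Jn$ observations with level $\alpha^{J/10}$ and Type-II error at most $\delta^{J/10}\le\delta/2$ on $\Sc$. Apply Theorem~\ref{thm:learner} to it with $\eta=\frac12$, $\epsilon=\delta/10$ and $m=Jn$, so that $N=2Jn$ and $c_\eta=768$.

Since $\alpha\le\delta\le\frac18$, we have $\log(1/\epsilon)\le3L$ and $\log(2/\epsilon^2)\le7L$. For $J$ large enough, it follows that $\alpha^{J/10}\le\epsilon^2/2$ and
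$$g\ge\frac{L}{Jn}\Big(\frac{J/10-7}{4}-4608\Big)\ge\frac{L}{50n}.$$
Thus \eqref{eq:cond} holds with $\alpha_0=\alpha$ and $n'=Cn$, and the power is at least $1-\delta/2-5\epsilon=1-\delta$. This bounds $\ns$.

Next, $\log(1+u)\le u-u^2/4$ on $(-1,1]$. So \eqref{eq:gain} implies
$$1-\E_\nu\big(Y-\hat f(X)/2\big)^2=\E_\nu\big[Y\hat f(X)-\hat f(X)^2/4\big]\ge g\ge L/N,$$
and hence $\nr\le N$.\vspace{1.5mm}\\
\underline{\emph{$n^*\le C\nr$.}} Let $n=\nr$. Use the learned function $f$ as the witness, with $n'=20n$. Put $W_i=Y_if(X_i)/2-f(X_i)^2/8$. The bound $\cosh v\le e^{v^2/2}$ gives $\hat p\le\exp(-\sum_iW_i)$.

If \eqref{eq:reg} holds, then $\E W_i\ge L/(4n)+\E f^2/8$. Also $|W_i|\le\frac58|f(X_i)|$. Using $e^v\le1+v+v^2$ for $|v|\le1$, we obtain
$$\E e^{-W_i/4}\le1-\frac L{16n}-\Big(\frac1{32}-\frac{25}{1024}\Big)\E f^2\le e^{-L/(16n)}.$$
Therefore $\Pb\{\sum_iW_i<L\}\le e^{L/4-20L/16}=\alpha\le\delta$. This is a level-$\alpha$ test on $21n$ observations with Type-II error at most $2\delta\le\frac14$. By Lemma~\ref{lem:majority}, the majority of $21$ copies has level $\alpha$ and Type-II error at most $(2\delta)^2\le\delta$.

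\subsection{Proof of Theorem \ref{thm:two} and Remark \ref{rem:betting}}
\underline{\emph{Upper bound.}} Let $n=n^*(\Sc;\alpha,\delta)$. Since $d\nu/d\nu_0\le2$, we have $1-\delta\le2^n\alpha$. So $n\to\infty$ as $\alpha\to0$, uniformly in $\Sc$. Fix $\eta\in(0,\frac12)$, and take
$$\epsilon=(\delta'-\delta)/5,\qquad m=\lceil\eta n\rceil,\qquad n'=\lceil(1+5\eta)n\rceil .$$
By \eqref{eq:g}, uniformly in $\Sc$,
$$n'g\ge\Big(\frac{(1+5\eta)(1-\eta)}{1+\eta}-o(1)\Big)\log\frac1\alpha .$$
The fraction exceeds one, so \eqref{eq:cond} holds with $\alpha_0=\alpha$ for all small $\alpha$. Theorem~\ref{thm:power} gives $\ns(\Sc;\alpha,\delta')\le(2+6\eta)n+2$. Since $\eta$ is arbitrary, the upper limit is at most $2$.\vspace{1.5mm}\\
\underline{\emph{The class for the lower bound.}} Let $\F$ be the field with $2^k$ elements, where $k$ is large in terms of $d,\delta,\delta'$. Fix an $\F_2$-basis, and write $v\in\F$ as $(v',v'')$ with $v'\in\F_2^{k-1}$ and $v''\in\F_2$. For a polynomial $p$ over $\F$ of degree less than $d$, let $\nu_p$ be the law of
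$$X=(T,\,p(T)',\,\sigma),\qquad Y=\sigma(-1)^{p(T)''},$$
where $T$ is uniform on $\F$ and $\sigma$ is an independent uniform sign. The label is uniform, so $\nu_p$ comes from a pair. Let $\Sc$ consist of these pairs.\vspace{1.5mm}\\
\underline{\emph{A test with $d+1$ observations.}} Reject if at most two polynomials of degree less than $d$ are consistent with $X_1,\dots,X_{d+1}$, and one of them produces the observed labels. Given the $X_i$, at most two label vectors lead to rejection. The level is therefore at most $2^{-d}\le\alpha$.

Let $c=(0,1)\in\F$. Under $\nu_p$, the consistent polynomials are the $p+r$ with $r(T_i)\in\{0,c\}$ for all $i$. Two of them come from constant $r$. A nonconstant $r$ takes a value in $\{0,c\}$ at fewer than $2d$ points. By a union bound, the Type-II error is at most $|\F|^d(2d/|\F|)^{d+1}$, which is less than $\delta$ for large $k$.\vspace{1.5mm}\\
\underline{\emph{Split tests need $2d-1$ observations.}} Since $\hat p\ge2^{-n'}$, a split test can reject only if $n'\ge d$. It remains to exclude the case $N\le d-2$ and $n'\le2d$.

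Draw $p$ uniformly at random. Condition on the training sample and on the learner's randomness, which fixes $h$. The training sample reveals the values of $p$ at no more than $d-2$ points. Conditionally, its values at the remaining points are uniform and pairwise independent.

Let $F_p$ be the law of $Yh(X)$ under $\nu_p$. Let $F$ be the law of $Yh(X)$ when $p(T)$ is replaced by an independent uniform element of $\F$. In the latter case $Y$ is independent of $X$, so $F$ is symmetric. For a fixed half-line $H$, $F_p(H)$ is an average over $t\in\F$ of $[0,1]$-valued functions of $p(t)$. Hence, for $|\F|\ge d^2$,
$$\E\big(F_p(H)-F(H)\big)^2\le\frac1{|\F|}+\frac{d^2}{|\F|^2}\le\frac2{|\F|}.$$
Apply this to the open and closed half-lines ending at the $j/B$-quantiles of $F$, for $1\le j<B$. By monotonicity, the Kolmogorov distance $D_p$ between $F_p$ and $F$ satisfies
$$\E D_p\le\frac1B+\sqrt{\frac{4B}{|\F|}}.$$
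With $B=\lceil|\F|^{1/3}\rceil$, this tends to zero as $k\to\infty$, uniformly in $h$.

Rejection requires $\sum_iY_ih(X_i)>0$, since otherwise $\hat p\ge\frac12$. The Kolmogorov distance is subadditive under convolution, and $F$ is symmetric. The power averaged over $p$ is therefore at most $\frac12+2d\,\E D_p$, which is less than $1-\delta'$ for large $k$. This proves $\ns\ge2d-1$. As $(2d-1)/(d+1)\to2$, the theorem follows.\vspace{1.5mm}\\
\underline{\emph{Betting tests.}} Again draw $p$ uniformly. For $j\le d$, the label $Y_j$ is uniform given $X_j$ and the earlier observations, unless $T_j$ repeats an earlier value. By the maximal inequality, the product in Remark~\ref{rem:betting} reaches $4$ within the first $d$ steps with probability at most $\frac14+d^2/|\F|$. If it does not, then it at most doubles at each later step. It thus stays below $4\cdot2^{d-3}<1/\alpha$ up to step $2d-3$. For large $k$, the power is less than $\frac12$.

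\subsection{Proof of Theorem \ref{thm:gof}}
We construct a two-sample test and then apply Theorem~\ref{thm:equiv}. By Lemma~\ref{lem:majority}, we may replace $\varphi$ by a test on $n_1=201n$ observations with both errors at most $\omega:=\delta^{20}$. Let $m=8\lceil n_1+\log(1/\omega)\rceil$.

For $w\in\X^m$, consider the following experiment. Choose $S\subset[m]$ by including each index independently with probability $\frac12$. If $|S|\ge n_1$, run $\varphi$ on the first $n_1$ points of $(w_i)_{i\in S}$. Otherwise give no output; by Hoeffding's inequality, this has probability at most $e^{-9m/32}\le\omega$. Let $r_0(w)$ and $r_1(w)$ be the probabilities that the output is $0$ and $1$.

From $4m$ labelled observations, take the first $m$ points with label $1$ and the first $m$ with label $-1$. Call these vectors $a$ and $b$. If there are too few, accept; this has probability at most $2e^{-m/2}\le2\omega^4$. Otherwise reject if
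$$r_0(a)\le\sqrt\omega\qquad\text{and}\qquad r_1(b)\le\sqrt\omega .$$
For $(P,Q)\in\Sc$, we have $\E r_0(a)\le\omega$ and $\E r_1(b)\le\omega$. By Markov's inequality, the Type-II error is at most $2\sqrt\omega+2\omega^4\le\delta$.

Now let $P=Q$. For $\sigma\in\{-1,1\}^m$, let $w(\sigma)_i$ be $a_i$ if $\sigma_i=1$ and $b_i$ otherwise. For each $\sigma$, $(w(\sigma),w(-\sigma))$ has the same law as $(a,b)$. It therefore suffices to fix $(a,b)$ and bound the fraction of $\sigma$ for which $(w(\sigma),w(-\sigma))$ is rejected. Define
$$\mathcal A=\{\sigma:r_0(w(\sigma))\le\sqrt\omega\},\qquad\mathcal B=\{\sigma:r_1(w(\sigma))\le\sqrt\omega\}.$$
That fraction is at most $q:=2^{-m}\min\{|\mathcal A|,|\mathcal B|\}$.

Let $\sigma$ be uniform, and let $\sigma'$ agree with $\sigma$ on $S$ and be independently resampled off $S$. The pair $(\sigma,\sigma')$ is $\frac12$-correlated, and each of $\sigma$ and $\sigma'$ is independent of $S$. Since $w(\sigma)$ and $w(\sigma')$ agree on $S$, one run of the experiment serves for both. Splitting according to whether it gives no output, output $0$ or output $1$, we get
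$$\Pb\{\sigma\in\mathcal A,\ \sigma'\in\mathcal B\}\le\omega+\sqrt\omega+\sqrt\omega\le3\sqrt\omega .$$
By Lemma~\ref{lem:reverse}, the left side is at least $q^4$. So the level is at most $(3\sqrt\omega)^{1/4}\le\delta$. We conclude that $n^*(\Sc;\delta,\delta)\le4m$, and Theorem~\ref{thm:equiv} completes the proof.

\appendix
\section{Technical results}
This section collects the three inequalities used in the proofs.

\begin{lem}\label{lem:G}
Let $\eta\in(0,\frac12]$ and $c_\eta=96\eta^{-3}$.\\
(i) For $s\in(-1,1]$, $G_3((1-\eta)s)\ge(1-\eta)\log(1+s)$.\\
(ii) For any random variable $U$ with $|U|\le1-\eta$,
$$\E e^{-G_j(U)/c_\eta}\le e^{-\E G_{j+1}(U)/c_\eta}\quad(j\le2),\qquad\E e^{G_j(U)/c_\eta}\le e^{\E G_{j-1}(U)/c_\eta}\quad(j\ge1).$$
\end{lem}
\begin{proof}
\emph{(i)} The function $\log(1+s)+s^2/8$ is concave on $(-1,1]$ and vanishes at $0$. With $u=(1-\eta)s$, this gives
$$\log(1+u)\ge(1-\eta)\log(1+s)+\frac{\eta(1-\eta)}8s^2\ge(1-\eta)\log(1+s)+\frac\eta8u^2 .$$
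\emph{(ii)} We have $|G_j(u)|\le2|u|/\eta$. Hence $|G_j(u)|/c_\eta\le1$ and $G_j(u)^2/c_\eta\le\eta u^2/24$. Since $e^v\le1+v+v^2$ for $|v|\le1$,
$$e^{\pm G_j(u)/c_\eta}\le1+\frac{\pm G_j(u)+\eta u^2/24}{c_\eta}=1\pm\frac{G_{j\mp1}(u)}{c_\eta}.$$
Take expectations and use $1+v\le e^v$.
\end{proof}

\begin{lem}\label{lem:majority}
If a test errs with probability at most $p\le\frac14$, then the majority vote of an odd number $J$ of independent runs errs with probability at most $p^{J/10}$.
\end{lem}
\begin{proof}
The Chernoff bound gives $(4p(1-p))^{J/2}$. The function $2p^{2/5}(1-p)^{1/2}$ is increasing on $[0,\frac14]$ and is less than one at $\frac14$. So $(4p(1-p))^{1/2}\le p^{1/10}$.
\end{proof}

The last lemma is a consequence of Borell's reverse hypercontractive inequality, which we quote from \citet{MORSS}.

\begin{lem}\label{lem:reverse}
Let $\sigma$ and $\sigma'$ be uniform on $\{-1,1\}^m$, with independent coordinate pairs and $\E\sigma_i\sigma_i'=\rho\in[0,1)$. If $\mathcal A,\mathcal B\subset\{-1,1\}^m$ each have uniform measure at least $q$, then
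$$\Pb\{\sigma\in\mathcal A,\ \sigma'\in\mathcal B\}\ge q^{2/(1-\rho)}.$$
\end{lem}

\end{document}
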